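# A short proof of the inclusion theorem for interpolating sequences in the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jevtić, Massaneda and Thomas proved that an interpolating sequence for a weighted Bergman space $B^p_\alpha$ of the ball is also interpolating for $B^{p'}_{\alpha'}$ whenever the exponents satisfy the strict form of the inequalities governing the inclusion of the two spaces. We give a short proof for all $0<p,p'\le\infty$, Hardy spaces included. After a change of variables, weak interpolation passes along any continuous inclusion of these spaces. One pointwise inequality then turns it into interpolation, at an arbitrarily small cost in the weight. No Carleson measure theory is needed.

## §0. Introduction

For $0<p\le\infty$ and $\alpha>-1/p$, denote by $B^p_\alpha$ the holomorphic functions $f$ on the unit ball $\mathbb B^n\subset\mathbb C^n$ for which $(1-|z|^2)^\alpha f$ lies in $L^p$. The scale is completed by the Hardy spaces $B^p_{-1/p}=H^p$. This note concerns the classes $Int(B^p_\alpha)$ of interpolating sequences. The main theorem of Jevtić, Massaneda and Thomas [JMT, Theorem 3.3] states that $Int(B^p_\alpha)\subset Int(B^{p'}_{\alpha'})$ when
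$$
\alpha'+\frac1{p'}>\alpha+\frac1p+n\max\Big(\frac1p-\frac1{p'},\,0\Big).\tag{0.1}
$$

Their proof builds an interpolating series from a dual system in $B^p_\alpha$ and estimates it in $B^{p'}_{\alpha'}$. For $\alpha>-1/p$ this takes four separate estimates, according to the position of $p'$ relative to $p$ and to $1$. The Hardy spaces take four more, for $p\le1$, $1<p\le2$, $2<p<\infty$ and $p=\infty$. That part draws on the Carleson embedding theorem, an integral estimate with two kernels, and the theorem of Thomas [Th] that $H^p$-interpolating sequences, $p\ge1$, give Carleson measures.

We know of no other proof of the whole statement. In the disc there is Seip's description by densities [Se], and Schuster and Seip showed that weak interpolation is equivalent to interpolation for Bergman spaces ([Sc-Se1], [Sc-Se2]). In the ball, Amar [Am] proved that weak interpolation in $H^p$ implies interpolation in $H^{p'}$ for $1\le p'<p$. This is a case of equality in (0.1). His proof uses Thomas's theorem and the balayage of Carleson measures.

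We keep the form of the series in [JMT], but we change the space *before* summing. Once each point of the sequence is moved to the origin, the equations defining a dual system no longer involve $p$ or $\alpha$, so the same functions serve in every larger space. The series then has to be estimated only for a fixed $p$, starting from a Bergman space, and a supremum bound does this for all $p$ at once. The eight estimates of the series reduce to one, and the three tools needed for the Hardy case disappear.

In §1 we fix the notation and prove the elementary properties of interpolating sequences. §2 contains the inclusion between the function spaces, and §3 the proof of the theorem. The four lemmas are known, and we prove them so that nothing from [JMT] is assumed. Our contribution is the way they are combined in Proposition 3.2 and Theorem 3.3.

## §1. Definitions and first properties

**1.1. Notation.** Write $z\bar w=\sum_j z_j\bar w_j$ and $\rho(z)=1-|z|^2$. Let $m$ and $\sigma$ be the normalized Lebesgue measures of $\mathbb B^n$ and of the sphere $S$. We put $1/\infty=0$. Constants $C$ may depend on $n$, on the exponents and on the sequence under consideration.

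For $a\in\mathbb B^n$, let $\varphi_a$ be the standard involution of the ball with $\varphi_a(0)=a$, and set
$$
J_a(z)=\frac{\rho(a)}{(1-z\bar a)^2},\qquad\text{so that}\qquad J_a(0)=\rho(a),\quad J_a(a)=\frac1{\rho(a)} .
$$
Real powers are defined through the principal logarithm of $1-z\bar a$. For measurable $u\ge0$ we have the change of variables formulas [Ru1, 2.2.2, 2.2.6, 3.3.8]
$$
\rho\circ\varphi_a=|J_a|\,\rho,\qquad
\int_{\mathbb B^n}(u\circ\varphi_a)|J_a|^{n+1}dm=\int_{\mathbb B^n}u\,dm,\qquad
\int_S(u\circ\varphi_a)|J_a|^{n}d\sigma=\int_Su\,d\sigma. \tag{1.1}
$$
The function $d(a,b)=|\varphi_a(b)|$ is a metric [Du-We], with balls $E(a,\delta)=\varphi_a(\delta\mathbb B^n)$. A sequence $\{a_k\}$ is *separated* if the balls $E(a_k,\delta)$ are pairwise disjoint for some $\delta\in(0,1)$.

**1.2. The spaces.** For $f$ holomorphic, let $M_p(f,r)$ be the $L^p(\sigma)$ norm of $\zeta\mapsto f(r\zeta)$. By subharmonicity it is nondecreasing in $r$. The (quasi-)norm of $B^p_\alpha$ is
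$$
\|f\|_{p,\alpha}=\|\rho^\alpha f\|_{L^p(m)}\quad(\alpha>-1/p),\qquad
\|f\|_{p,-1/p}=\sup_{r<1}M_p(f,r).
$$
In all cases
$$
M_p(f,r)\le C(1-r)^{-\alpha-1/p}\|f\|_{p,\alpha},\qquad 0\le r<1. \tag{1.2}
$$
This is immediate if $p=\infty$ or $\alpha=-1/p$. Otherwise it follows from $\|f\|_{p,\alpha}^p\ge M_p(f,r)^p\int_{|z|>r}\rho^{\alpha p}dm$.

Throughout, we write
$$
s=\alpha+\frac{n+1}p,\qquad T_af=J_a^{\,s}\cdot(f\circ\varphi_a).
$$

**Lemma 1.1.** *For $f\in B^p_\alpha$ and $a\in\mathbb B^n$,*

(a) $\|T_af\|_{p,\alpha}\le\|f\|_{p,\alpha}$;

(b) $|f(a)|\le C\rho(a)^{-s}\|f\|_{p,\alpha}$.

*Proof.* (a) The first formula in (1.1) gives
$$
\rho^\alpha|T_af|=|J_a|^{(n+1)/p}\,(\rho^\alpha|f|)\circ\varphi_a .
$$
Together with the second, this proves (a) when $p=\infty$ or $\alpha>-1/p$. In the remaining case $s=n/p$. Put $f_t(z)=f(tz)$ for $0<t<1$. Then $T_af_t$ is holomorphic near the closed ball, and the third formula gives
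$$
M_p(T_af_t,r)\le M_p(T_af_t,1)=M_p(f,t)\le\|f\|_{p,\alpha}.
$$
Let $t\to1$ with $r<1$ fixed.

(b) Since $T_af(0)=\rho(a)^sf(a)$, it suffices to apply (1.2) to $T_af$ at $r=0$. ∎

By (b) and Fatou's lemma, $B^p_\alpha$ is complete for the metric $\|f-g\|_{p,\alpha}^{\min(1,p)}$. It is thus an $F$-space with continuous point evaluations.

**1.3. Interpolation and weak interpolation.**

**Definition.** A sequence $\{a_k\}\subset\mathbb B^n$ is *interpolating* for $B^p_\alpha$, or belongs to $Int(B^p_\alpha)$, if for each $\lambda\in\ell^p$ some $f\in B^p_\alpha$ satisfies $\rho(a_k)^sf(a_k)=\lambda_k$ for all $k$.

**Definition.** The sequence is *weakly interpolating* for $B^p_\alpha$ if there is a bounded family $\{F_k\}$ in $B^p_\alpha$ with
$$
F_k(0)=1,\qquad F_k(\varphi_{a_k}(a_j))=0\quad(j\ne k). \tag{1.3}
$$

The first definition is that of [JMT]. The second is their property (\*), also called dual boundedness, transported to the origin. Conditions in this invariant form are used in the disc in [Sc-Se1] and [Sc-Se2].

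**Lemma 1.2.** *An interpolating sequence for $B^p_\alpha$ is weakly interpolating for $B^p_\alpha$. A weakly interpolating sequence is separated.*

*Proof.* Let $\{a_k\}$ be interpolating, and let $N\subset B^p_\alpha$ be the closed subspace of functions vanishing at every $a_k$. Sending $\lambda$ to the class of its interpolants defines a linear map $\ell^p\to B^p_\alpha/N$. Its graph is closed, being defined by the continuous equations $\rho(a_k)^sf(a_k)=\lambda_k$. A linear map between $F$-spaces with closed graph is continuous [Ru2, 2.15]. Applying this map to the unit vectors, we obtain a bounded family $\{f_k\}$ in $B^p_\alpha$ with $\rho(a_j)^sf_k(a_j)=\delta_{jk}$. The functions $F_k=T_{a_k}f_k$ satisfy (1.3), and they form a bounded family by Lemma 1.1(a).

Now let $\{F_k\}$ be any bounded family satisfying (1.3). By Lemma 1.1(b) and Cauchy's estimates, it is equicontinuous at $0$. Hence there is $\delta\in(0,1/2)$ such that no $F_k$ vanishes on $\{|z|<2\delta\}$. Therefore $d(a_k,a_j)\ge2\delta$ for $j\ne k$. ∎

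## §2. Inclusions between the spaces

The right-hand side of (0.1) is nonnegative, so (0.1) implies $\alpha'>-1/p'$. We need only the following part of the known inclusions (compare [JMT, Lemma 2.1]).

**Lemma 2.1.** *If (0.1) holds, then $\|f\|_{p',\alpha'}\le C\|f\|_{p,\alpha}$ for all $f\in B^p_\alpha$.*

*Proof.* Let $\gamma$ be the right-hand side of (0.1). We have $M_{p'}\le M_p$ if $p'\le p$, and $M_{p'}\le M_p^{p/p'}M_\infty^{1-p/p'}$ if $p'>p$. Thus (1.2) and Lemma 1.1(b) give
$$
M_{p'}(f,r)\le C(1-r)^{-\gamma}\|f\|_{p,\alpha}.
$$
By (0.1), $(1-r)^{\alpha'-\gamma}$ belongs to $L^{p'}(0,1)$. The lemma follows on passing to polar coordinates. ∎

## §3. Inclusions between the classes of interpolating sequences

We begin with a special case of an estimate of Massaneda ([Ma]; see [JMT, Lemma 4.1]). The integral in its proof is of Forelli–Rudin type [Ru1, 1.4.10].

**Lemma 3.1.** *If $\{a_k\}$ is separated and $\varepsilon>0$, then*
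$$
\sum_k\frac{\rho(a_k)^{n+1}}{|1-z\bar a_k|^{n+1+\varepsilon}}\le C\rho(z)^{-\varepsilon},\qquad z\in\mathbb B^n.
$$

*Proof.* Put $h(w)=(1-w\bar z)^{-n-1-\varepsilon}$, and choose $\delta$ so that the balls $E(a_k,\delta)$ are disjoint. The mean value inequality on $\delta\mathbb B^n$ for $J_{a_k}^{n+1}\cdot(h\circ\varphi_{a_k})$, followed by (1.1), gives
$$
\delta^{2n}\rho(a_k)^{n+1}|h(a_k)|\le\int_{E(a_k,\delta)}|h|\,dm .
$$
The sum is therefore at most $\delta^{-2n}\int_{\mathbb B^n}|h|\,dm$.

To estimate this integral, rotate so that $z=(r,0,\dots,0)$ with $r=|z|$. For $\zeta$ in the unit disc we have $1-|\zeta|\le 1-r+|1-\zeta|\le3|1-r\zeta|$. Integrating out the last $n-1$ variables, and writing $dA$ for area measure, we get
$$
\int_{\mathbb B^n}|h|\,dm=\frac n\pi\int_{|\zeta|<1}\frac{(1-|\zeta|^2)^{n-1}}{|1-r\zeta|^{n+1+\varepsilon}}\,dA(\zeta)
\le C\int_{\mathbb C}\frac{dA(\zeta)}{(1-r+|1-\zeta|)^{2+\varepsilon}}\le C(1-r)^{-\varepsilon}.\qquad∎
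$$

**Proposition 3.2.** *Let $0<p\le\infty$ and $\alpha>-1/p$. A weakly interpolating sequence for $B^p_\alpha$ is interpolating for $B^p_{\alpha+\varepsilon}$, for every $\varepsilon>0$.*

*Proof.* Take $F_k$ as in (1.3), with $\|F_k\|_{p,\alpha}\le M$. Given $\lambda\in\ell^p$, define
$$
f_k=T_{a_k}F_k,\qquad g_k(z)=\frac{\rho(a_k)^{n+1}}{(1-z\bar a_k)^{n+1+\varepsilon}},\qquad G=\sum_k\lambda_kg_kf_k .
$$
Then $f_k(a_j)=\delta_{jk}\rho(a_k)^{-s}$. By Lemma 1.1, $\|f_k\|_{p,\alpha}\le M$ and the $f_k$ are uniformly bounded on compact sets.

The sequence is separated by Lemma 1.2, so Lemma 3.1 applies. At $z=0$ it gives $\sum_k\rho(a_k)^{n+1}<\infty$. Hence the series converges uniformly on compact sets, and $G$ is holomorphic. Since $g_k(a_k)=\rho(a_k)^{-\varepsilon}$,
$$
\rho(a_k)^{s+\varepsilon}G(a_k)=\lambda_k\qquad\text{for all }k .
$$
These are the interpolation conditions for $B^p_{\alpha+\varepsilon}$.

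It remains to bound the norm. By Lemma 3.1, at every point of the ball,
$$
\rho^{\alpha+\varepsilon}|G|\le\Big(\rho^\varepsilon\sum_k|g_k|\Big)\,\sup_k|\lambda_k\rho^\alpha f_k|\le C\sup_k|\lambda_k\rho^\alpha f_k| . \tag{3.1}
$$
If $p=\infty$, this gives $\|G\|_{\infty,\alpha+\varepsilon}\le CM\|\lambda\|_{\ell^\infty}$. If $p<\infty$, raise (3.1) to the power $p$, replace the supremum by a sum and integrate:
$$
\|G\|_{p,\alpha+\varepsilon}^p\le C^p\sum_k|\lambda_k|^p\|f_k\|_{p,\alpha}^p\le (CM)^p\|\lambda\|_{\ell^p}^p .\qquad∎
$$

**Theorem 3.3** (Jevtić–Massaneda–Thomas). *Let $0<p,p'\le\infty$, $\alpha\ge-1/p$ and $\alpha'\ge-1/p'$. The inclusion $Int(B^p_\alpha)\subset Int(B^{p'}_{\alpha'})$ holds in each of the following cases:*

(a) $p\le p'$ *and* $\alpha+\frac{n+1}p<\alpha'+\frac{n+1}{p'}$;

(b) $p\ge p'$ *and* $\alpha+\frac1p<\alpha'+\frac1{p'}$.

*Proof.* In either case the hypothesis is (0.1). Choose $\varepsilon>0$ so small that (0.1) still holds with $\beta=\alpha'-\varepsilon$ in place of $\alpha'$. In particular $\beta>-1/p'$.

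Let $\{a_k\}\in Int(B^p_\alpha)$. Lemma 1.2 provides a family $\{F_k\}$ which satisfies (1.3) and is bounded in $B^p_\alpha$. By Lemma 2.1 the same family is bounded in $B^{p'}_\beta$. As (1.3) does not involve the exponents, $\{a_k\}$ is weakly interpolating for $B^{p'}_\beta$. By Proposition 3.2 it is interpolating for $B^{p'}_{\beta+\varepsilon}=B^{p'}_{\alpha'}$. ∎

**Remark.** The argument also gives the stronger form noted after the proof in [JMT]: under (0.1), weak interpolation for $B^p_\alpha$ already implies interpolation for $B^{p'}_{\alpha'}$. Moreover, $\lambda\mapsto G$ is a bounded linear extension operator. The proof uses the room provided by $\varepsilon$, and makes no claim about equality in (0.1).

## References

[Am] E. Amar, *A Carleson type condition for interpolating sequences in the Hardy spaces of the ball of $\mathbb C^n$*, Publ. Mat. **53** (2009), 481–488.

[Du-We] P. Duren and R. Weir, *The pseudohyperbolic metric and Bergman spaces in the ball*, Trans. Amer. Math. Soc. **359** (2007), 63–76.

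[JMT] M. Jevtić, X. Massaneda and P. J. Thomas, *Interpolating sequences for weighted Bergman spaces of the ball*, Michigan Math. J. **43** (1996), 495–517. Our numbering and description of the proof refer to arXiv:math/9511202.

[Ma] X. Massaneda, *$A^{-p}$ interpolation in the unit ball*, J. London Math. Soc. (2) **52** (1995), 391–401.

[Ru1] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[Ru2] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.

[Sc-Se1] A. P. Schuster and K. Seip, *A Carleson-type condition for interpolation in Bergman spaces*, J. Reine Angew. Math. **497** (1998), 223–233.

[Sc-Se2] A. P. Schuster and K. Seip, *Weak conditions for interpolation in holomorphic spaces*, Publ. Mat. **44** (2000), 277–293.

[Se] K. Seip, *Beurling type density theorems in the unit disk*, Invent. Math. **113** (1993), 21–39.

[Th] P. J. Thomas, *Hardy space interpolation in the unit ball*, Indag. Math. **49** (1987), 325–351.
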